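\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\e}{\varepsilon}

\title{Exponential hitting times and metastability without reversibility:\\
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the time a Markov chain needs to reach a set $G$ from a
reference state $x_0$, or from the basin of that state. Fern\'andez, Manzo,
Nardi and Scoppola proved that this time is nearly exponential, with an
error that decays exponentially in time, whenever the chain returns to
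$\{x_0\}\cup G$ much faster than it travels from $x_0$ to $G$.
(1) We give a short, self-contained proof of their theorem. The tail of the
hitting time lies between a supermultiplicative and a submultiplicative
function, and recurrence forces the ratio of these two functions to stay
near one.
(2) The proof gives closed-form upper and lower bounds on the tail, valid at
all times, with errors linear in the small parameters.
(3) The limit theorem and the early exponential behavior established by the
same authors follow from these bounds in a few lines.
\end{abstract}

\section{Introduction}

A metastable system falls back many times to the bottom of its well before
it escapes. Each return erases the memory of the failed attempts, so the
escape time should be nearly exponential. Fern\'andez, Manzo, Nardi and
Scoppola \cite{FMNS} turned this picture into a quantitative theorem under a
single recurrence hypothesis. Their chain need not be reversible, their
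target need not be rare, and their error bound remains informative far into
the tail. The present paper gives a simpler proof of that theorem.

\subsection{First hitting: earlier work}

The exponential limit law for rare events in regenerative processes is
classical; see Keilson \cite[Chapter 8]{Kei}, and \cite[Section 3.3]{HNT}
for a version adapted to metastability. Explicit errors were obtained by
Brown \cite{Br} for geometric sums, by Aldous and Brown \cite{AB} for
reversible chains started in equilibrium, and by Pek\"oz and R\"ollin
\cite{PR} through Stein's method.

The closest work is \cite{FMNS}, whose main result is Theorem 2.3 there. (We
use the numbering of the arXiv version of June 2014.) Its proof shows that
the tail of the hitting time factorizes approximately, first with an
additive error and then with a multiplicative one. It then introduces an
intermediate time scale and treats several ranges of time in turn. This
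takes five lemmas, two corollaries and eight claims.

Later papers widen the setting. Recurrence to a set is studied in
\cite{FMNSS} through quasi-stationary measures. Manzo and Scoppola \cite{MS}
derive an exact formula for the tail from Perron--Frobenius theory, a Doob
transform and a construction of strong times. L\"ocherbach and Monmarch\'e
\cite[Section 5]{LM} treat general Markov processes by analyzing an
approximate functional equation for the tail.

\subsection{Aim of the paper}

We replace the approximate factorization of one function by exact
inequalities for two. Let $u(s)$ be the probability that the chain started
at $x_0$ visits $x_0$ at some time $\ge s$ before entering $G$. Let $m(s)$
be the largest probability, over all starting points, of avoiding $G$ up to
time $s$. The tail of the hitting time lies between $u$ and $m$. Since $u$
is supermultiplicative and $m$ is submultiplicative, an exact exponential
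lies between them too. It is therefore enough to show that $u/m$ stays near
one, and this is a one-line induction. The argument uses only the strong
Markov property. It needs no intermediate scale and no spectral theory.

Several ingredients are borrowed, although all are proved below.
Submultiplicativity of $m$, and the resulting bound on the mean, are
standard \cite[Chapter 2]{AF}. Supermultiplicativity of $u$ is the ``new
worse than used'' property of geometric sums \cite{Br}. Extracting a rate
from such inequalities is Fekete's argument \cite{Fe}, applied to Markov
chains by Kingman \cite{Ki}. Bridges and self-avoiding walks enclose the
powers of the connective constant in the same way \cite[Section 1.2]{MaS}.
Splitting a path according to whether it renews within a short window is the
basic device of \cite[Lemma 3.1]{FMNS}. The step we have not found elsewhere
is the uniform comparison of $u$ with $m$ in Lemma \ref{l:compare}.

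Section \ref{s:results} states the results, Section \ref{s:lemmas} contains
the two lemmas, and Section \ref{s:proofs} completes the proofs. The
comparison of metastability hypotheses in \cite{FMNS} is a separate subject
and is not treated here.

\section{Results}\label{s:results}

\subsection{Setting and notation}

Let $(X_n)_{n\ge0}$ be a discrete-time Markov chain on a finite or countable
set $\cX$. We write $\P_x$ and $\E_x$ for the chain started at $x$, and
$\tau_F:=\inf\{n\ge0:X_n\in F\}$ for the hitting time of $F\subset\cX$. A
\emph{reference pair} $(x_0,G)$ consists of a set $G\subset\cX$ and a state
$x_0\notin G$ such that
\[
T:=\E_{x_0}\tau_G<\infty .
\]
For the finite irreducible chains of \cite{FMNS}, $T$ is finite whenever
$G$ is nonempty. The following two notions come from that paper.

\begin{definition}
Given $R\ge1$ and $r\in(0,1)$, property $Rec(R,r)$ means that
\[
\P_x\bigl(\tau_{\{x_0\}\cup G}>R\bigr)\le r\qquad\text{for all }x\in\cX .
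\]
\end{definition}

\begin{definition}
For $r_0\in(0,1)$, the \emph{basin} of $x_0$ is
\[
B(x_0,r_0):=\bigl\{z\in\cX:\ \P_z(\tau_{x_0}<\tau_G)>1-r_0\bigr\}.
\]
\end{definition}

\subsection{Results on exponential behavior}

\begin{theorem}\label{t:main}
Let $(x_0,G)$ be a reference pair with property $Rec(R,r)$, and put
\[
\e:=R/T,\qquad \delta:=6\e+4r,\qquad a:=1-\delta .
\]
\begin{itemize}
\item[(i)] If $\delta<1$, then for all $z\in\cX$ and $t\ge0$,
\begin{equation}\label{e:main}
\P_z(\tau_{x_0}<\tau_G)\;a\,e^{-t/a}\;\le\;\P_z(\tau_G>tT)\;\le\;
a^{-1}e^{-at}.
\end{equation}
\item[(ii)] If $\delta<1/4$ and $C=\lambda:=2\sqrt\delta$, then for all
$t\ge0$,
\[
\bigl|\P_{x_0}(\tau_G>tT)-e^{-t}\bigr|\;\le\;C\,e^{-(1-\lambda)t},
\]
and, for all $z\in B(x_0,r_0)$,
\[
\bigl|\P_{z}(\tau_G>tT)-e^{-t}\bigr|\;\le\;(C+r_0)\,e^{-(1-\lambda)t}.
\]
\end{itemize}
\end{theorem}

Part (ii) is Theorem 2.3 of \cite{FMNS}, with explicit constants of the
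order $\sqrt{\max\{\e,r\}}$ indicated in its proof. Part (i) is stronger,
since its errors are linear in $\e$ and $r$.

\begin{remarks}
Both remarks concern the two-state chain on $\{x_0,g\}$, with $G=\{g\}$,
that leaves $x_0$ with probability $1/T$ at each step.
\begin{itemize}
\item[(a)] The condition $R\ge1$ is implicit in \cite{FMNS}, where the
proofs treat $R$ as a number of steps. It cannot be dropped: this chain
satisfies the recurrence inequality for all $R,r>0$, while $\tau_G$ is a
fixed geometric variable.
\item[(b)] The order $\sqrt\e$ in (ii) is optimal. Take $R=1$, $r$
arbitrarily small, and a multiple $t$ of $\e$ in $[\e^{-1/2},2\e^{-1/2}]$.
Then $\P_{x_0}(\tau_G>tT)=(1-\e)^{t/\e}\le e^{-t-\e t/2}$, so any admissible
constants satisfy $Ce^{\lambda t}\ge1-e^{-\e t/2}\ge\sqrt\e/4$. Hence
$\lambda>\sqrt\e$ or $C\ge\sqrt\e/(4e^2)$.
\end{itemize}
\end{remarks}

The next two statements recover Theorems 2.7 and 2.13 of \cite{FMNS}. The
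first concerns a sequence of chains and reference pairs. We attach the index
$n$ to the numerical parameters only.

\begin{corollary}\label{c:limit}
Fix $\zeta\in(0,1)$ and let
$Q_n:=\min\{k\ge1:\P_{x_0}(\tau_G>k)\le\zeta\}$. Suppose that
$Rec(R_n,r_n)$ holds with $r_n\to0$, and that $R_n/T_n\to0$ or
$R_n/Q_n\to0$. Then, for every sequence $r_{0,n}\to0$,
\[
\sup_{z\in B(x_0,r_{0,n})}\ \sup_{t\ge0}\
\bigl|\P_z(\tau_G>tT_n)-e^{-t}\bigr|\longrightarrow0 .
\]
Moreover $Q_n/T_n\to-\ln\zeta$, and $\P_{x_0}(\tau_G>tQ_n)\to\zeta^t$ for
every $t\ge0$.
\end{corollary}

\begin{corollary}[Early exponential behavior]\label{c:early}
There are absolute constants $c,K>0$ with the following property. In the
setting of Theorem \ref{t:main}, let $S=\eta T$ with $\eta\in(0,1]$ and
$\delta\le c\eta$. Then, for every integer $k\ge0$ with $kS\le T$,
\[
\left|\frac{\P_{x_0}\bigl(kS<\tau_G\le(k+1)S\bigr)}
{\P_{x_0}(\tau_G>S)^k\;\P_{x_0}(\tau_G\le S)}-1\right|
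\;<\;K\,\frac\delta\eta .
\]
\end{corollary}

\section{Key lemmas}\label{s:lemmas}

Throughout this section $Rec(R,r)$ holds and $\delta<1$. For real $s\ge0$
define
\[
u(s):=\P_{x_0}\bigl(X_n=x_0\text{ for some $n$ with }s\le n<\tau_G\bigr),
\qquad
m(s):=\sup_{x\in\cX}\P_x(\tau_G>s).
\]
Both functions are nonincreasing and equal $1$ at $s=0$, and
\[
u(s)\;\le\;\P_{x_0}(\tau_G>s)\;\le\;m(s).
\]

\begin{lemma}\label{l:markov}
For all $s,t\ge0$,
\begin{gather}
m(s+t)\le m(s)\,m(t),\qquad u(s+t)\ge u(s)\,u(t),\label{e:mult}\\
m(s+3R)\le u(s)+2r\,m(s).\label{e:link}
\end{gather}
\end{lemma}

\begin{proof}
The first inequality in \eqref{e:mult} is the Markov property at time
$\lfloor s\rfloor$. The second is the strong Markov property at the first
visit to $x_0$ at or after time $s$.

For \eqref{e:link}, start the chain anywhere and put $k:=\lceil s+R\rceil$.
Since $R\ge1$, the windows $[0,R]$ and $[k,k+R]$ lie in $[0,s+3R]$. On the
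event $\{\tau_G>s+3R\}$, at least one of the following occurs.
\begin{itemize}
\item \emph{The chain misses $x_0$ in the first window.} Then it avoids
$\{x_0\}\cup G$ up to time $\lfloor R\rfloor$, and needs more than $s$
further steps to reach $G$. This has probability at most $r\,m(s)$.
\item \emph{It misses $x_0$ in the second window.} Then it avoids $G$ up to
time $k\ge s$, and avoids $\{x_0\}\cup G$ during $[k,k+R]$. This has
probability at most $m(s)\,r$.
\item \emph{It visits $x_0$ in both windows.} Then $X_n=x_0$ for some $n$
with $\tau_{x_0}+s\le n<\tau_G$. By the strong Markov property at
$\tau_{x_0}$, this has probability at most $u(s)$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{l:compare}
For all $s\ge0$ we have $a\,m(s)\le u(s)$.
\end{lemma}

\begin{proof}
By \eqref{e:mult},
$T\le\int_0^\infty m(s)\,ds\le6R\sum_{j\ge0}m(6R)^j$, so that
$m(6R)\ge1-6\e$. Taking $s=3R$ in \eqref{e:link} gives
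\[
u(3R)\;\ge\;1-6\e-2r\;=\;a+2r .
\]
In particular the claim holds for $s\le3R$, where $u(s)\ge a$. If it holds
at $s$, then it holds at $s+3R$, because \eqref{e:link} and \eqref{e:mult}
give
\[
a\,m(s+3R)\;\le\;a\,u(s)+2r\,a\,m(s)\;\le\;(a+2r)\,u(s)
\;\le\;u(3R)\,u(s)\;\le\;u(s+3R).\qedhere
\]
\end{proof}

\section{Proofs of the exponential behavior}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:main}}

\paragraph{Part (i).}
For $s,t>0$ and every integer $n\ge1$, \eqref{e:mult} gives
\[
u(s)^n\le u(ns)\le m(ns)\le m(t)^{\lfloor ns/t\rfloor}.
\]
Raising to the power $1/(ns)$ and letting $n\to\infty$, we get
$u(s)^{1/s}\le m(t)^{1/t}$. Define $\gamma\in[0,\infty)$ by
$e^{-\gamma}:=\sup_{s>0}u(s)^{1/s}$. Then $u(s)\le e^{-\gamma s}\le m(s)$
for all $s\ge0$, and Lemma \ref{l:compare} yields
\begin{equation}\label{e:squeeze}
a\,e^{-\gamma s}\;\le\;u(s)\;\le\;\P_{x_0}(\tau_G>s)\;\le\;m(s)
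\;\le\;a^{-1}e^{-\gamma s}.
\end{equation}
The middle term has integral $T<\infty$ over $[0,\infty)$. Hence $\gamma>0$
and $a\le\gamma T\le a^{-1}$. Finally, the strong Markov property at
$\tau_{x_0}$ shows that, for every $z$,
\[
\P_z(\tau_{x_0}<\tau_G)\,\P_{x_0}(\tau_G>s)\;\le\;\P_z(\tau_G>s)\;\le\;m(s).
\]
Taking $s=tT$ and using \eqref{e:squeeze} proves \eqref{e:main}.

\paragraph{Part (ii).}
Let $q:=1-\P_z(\tau_{x_0}<\tau_G)$, so that $q=0$ for $z=x_0$ and $q<r_0$
for $z\in B(x_0,r_0)$. We compare each side of \eqref{e:main} with $e^{-t}$,
using $1-e^{-y}\le y$:
\begin{align*}
a^{-1}e^{-at}-e^{-t}
&=e^{-at}\bigl(\delta/a+1-e^{-\delta t}\bigr)
\le e^{-at}\,(\delta/a+\delta t),\\
e^{-t}-(1-q)\,a\,e^{-t/a}
&=e^{-t}\bigl(1-(1-q)(1-\delta)e^{-\delta t/a}\bigr)
\le e^{-t}\,(q+\delta+\delta t/a).
\end{align*}
Since $1/2\le a\le1$, it follows that
\begin{equation}\label{e:linear}
\bigl|\P_z(\tau_G>tT)-e^{-t}\bigr|\;\le\;
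\bigl(q+2\delta(1+t)\bigr)\,e^{-(1-\delta)t}.
\end{equation}
Now $\delta(1+t)\le\sqrt\delta\,e^{\sqrt\delta\,t}$ and
$\delta\le\sqrt\delta$, so the right side is at most
$(q+2\sqrt\delta)\,e^{-(1-2\sqrt\delta)t}$.\qed

\subsection{Proof of Corollary \ref{c:limit}}

When $\delta<1/4$ we have $(1+t)e^{-(1-\delta)t}\le4/3$, and
\eqref{e:linear} gives
\begin{equation}\label{e:unif}
\sup_{t\ge0}\,\bigl|\P_z(\tau_G>tT)-e^{-t}\bigr|\;\le\;q+3\delta .
\end{equation}
By Markov's inequality, $Q_n\le\lceil T_n/\zeta\rceil\le2T_n/\zeta$. Thus
$R_n/T_n\to0$ under either hypothesis, and \eqref{e:unif} proves the first
assertion. If $0<t<-\ln\zeta<t'$, then for large $n$
\[
\P_{x_0}(\tau_G>tT_n)>\zeta>\P_{x_0}(\tau_G>t'T_n),
\]
so $tT_n<Q_n\le\lceil t'T_n\rceil$. Since $R_n\ge1$ forces $T_n\to\infty$,
we obtain $Q_n/T_n\to-\ln\zeta$. The last assertion now follows from the
uniformity in \eqref{e:unif}.\qed

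\subsection{Proof of Corollary \ref{c:early}}

Take $c$ small. All implied constants below are absolute. Apply
\eqref{e:unif} with $z=x_0$, and note that $k\eta\le1$ and
$1-e^{-\eta}\ge\eta/2$. This gives
\begin{align*}
\P_{x_0}\bigl(kS<\tau_G\le(k+1)S\bigr)
&=e^{-k\eta}(1-e^{-\eta})\bigl(1+O(\delta/\eta)\bigr),\\
\P_{x_0}(\tau_G\le S)&=(1-e^{-\eta})\bigl(1+O(\delta/\eta)\bigr),\\
\P_{x_0}(\tau_G>S)^k&=e^{-k\eta}\bigl(1+O(\delta)\bigr)^k
=e^{-k\eta}\bigl(1+O(\delta/\eta)\bigr).
\end{align*}
Dividing the first line by the product of the other two proves the
claim.\qed

\end{document}
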